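\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\begin{document}
\begin{titlepage}
\begin{center}
\textbf{\large Gamma rays from singlet scalar dark matter\\ at arbitrary self-coupling}\\[1cm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
We derive an optimal upper bound on the gamma ray flux from singlet scalar dark matter that holds for any value of the singlet self-coupling and for any production mechanism. At leading order in the Higgs portal, annihilation and direct detection are governed by a single form factor, evaluated at the two-particle threshold and at zero momentum transfer. Using a correlation inequality for the lattice theory and the usual reduction formula, we show non-perturbatively that $0\le F(4m_S^2)\le F(0)$. Only the sign of the one-loop term was previously known. The result extends to a class of models with any number of real singlets. The LZ limit then implies $\sigma v\lesssim 5\times10^{-28}\,\mathrm{cm^3\,s^{-1}}$ for singlet masses between $50$ and $300$ GeV that differ from $m_h/2$ by more than $1$ GeV. Between $50$ GeV and $7$ TeV, a cross section of $10^{-26}\,\mathrm{cm^3\,s^{-1}}$ is possible only within about $0.2$ GeV of the Higgs pole, however strongly the singlet interacts with itself.
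\end{abstract}
\end{titlepage}

\section{Motivation}
A real scalar $S$, neutral under the gauge group and stabilized by a $Z_2$ symmetry, is the most economical dark matter candidate \cite{SZ,McD,BPV}. Its Lagrangian has three new parameters: a mass, a coupling $\lambda$ to the Higgs doublet, and a self-coupling $\lambda_S$. Predictions for its gamma ray signal have all been obtained with $\lambda_S$ either neglected or treated as a small perturbation. In this paper we remove that restriction. We show that no value of $\lambda_S$ can raise the annihilation cross section, at fixed direct detection cross section, above its tree-level value. We then convert this inequality into an upper bound on the gamma ray flux that does not depend on how the singlets were produced.

Gamma ray telescopes have by now reached the sensitivity needed to test weak-scale dark matter. Fermi observations of dwarf galaxies probe the thermal cross section, about $2\times10^{-26}\,\mathrm{cm^3\,s^{-1}}$, for masses up to roughly $100$ GeV \cite{dwarfs}. Direct searches have advanced even faster \cite{LZ}. Whether a singlet can still be seen in the sky therefore depends on the ratio between its annihilation and scattering cross sections. The tree-level value of this ratio is the reason why the singlet is discarded, for instance, as an explanation of the halo excess considered in \cite{NT}.

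That ratio is not protected by any symmetry. Self-interactions dress the portal vertex differently in the two processes, and in other dark matter models they enhance annihilation at low velocities by orders of magnitude. Moreover, the data say almost nothing about $\lambda_S$. For a weak-scale singlet, even a self-scattering cross section of order $1/m_S^2$ is far too small to affect halos. It is then natural to ask whether a strongly self-coupled singlet could be bright in gamma rays and faint underground.

The gamma ray flux along the thermal relic contour was computed by Yaguna \cite{Yaguna}, who assumed $\lambda_S\lesssim1$ and found that much of the parameter space then allowed, with masses from $50$ to $300$ GeV, was within the reach of Fermi. Later works updated the constraints \cite{Cline}, added the gamma ray lines \cite{Duerr}, and included early kinetic decoupling \cite{Binder,DiMauro,Arcadi} and non-standard cosmologies \cite{Hardy}. A thermal singlet now survives only near $m_h/2$ or above about $20$ TeV \cite{EH}. The closest result to ours is due to Escudero and Hambye \cite{EH}, who found that the one-loop correction from the self-coupling lowers annihilation relative to scattering. Here we go beyond these works in three respects. First, we establish that sign for every $\lambda_S\ge0$, with no expansion in the coupling. Second, we extend it to more general potentials and to several singlets. Finally, we obtain a bound on the flux that holds at every photon energy, for any cosmological history, and whose coefficient cannot be improved.

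Our tools come from statistical mechanics. We combine the inequality of Lebowitz \cite{Leb,EMN} with the reflection of the lattice used by Schrader, by Messager and Miracle-Sol\'e, and by Hegerfeldt \cite{Sch,MMS,Heg}, and we claim no novelty for these techniques. The Lebowitz inequality was used long ago to bound the derivative of the physical mass \cite{GJ} and to exclude two-particle bound states \cite{Spencer}. Such results compare the interacting theory with a free one. What we need instead, and what is new to our knowledge, is a comparison between two on-shell amplitudes of the interacting theory that are related by crossing.

In the next section we define the model and state our assumptions. The correlation inequality is proved in section \ref{sec:ci} and taken on shell in section \ref{sec:ff}. In section \ref{sec:dd} we relate the annihilation and direct detection cross sections, and in section \ref{sec:gf} we obtain the bound on the flux.

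\section{The model}
\label{sec:model}
We use the normalization of \cite{BPV,Yaguna} and absorb the Higgs expectation value, $v_{EW}=246$ GeV, into the singlet mass parameter:
\begin{equation}
\mathcal L=\mathcal L_{SM}+\frac12(\partial S)^2-V(S)-2\lambda\,\mathcal O\left(H^\dagger H-\frac{v_{EW}^2}{2}\right),
\end{equation}
\begin{equation}
V(S)=\frac{m_0^2}{2}S^2+\frac{\lambda_S}{4}S^4,\qquad \mathcal O=\frac12S^2 .
\end{equation}
The portal coupling may have either sign. Direct detection forces it to be small over the mass range of interest, so we keep only the first order in $\lambda$ in the amplitudes. To that order they factorize, exactly in $\lambda_S$ and in the Standard Model couplings:
\begin{align}
\mathcal M(SS\to X)&=-2\lambda\,F(s)\,\langle X|H^\dagger H|0\rangle,\label{eq:Mann}\\
\mathcal M(SN\to SN)&=-2\lambda\,F(t)\,\langle N|H^\dagger H|N\rangle.\label{eq:Msc}
\end{align}
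Here $X$ is any Standard Model final state, $N$ is a nucleon, and
\begin{equation}
F(s)=\langle0|\mathcal O|SS\rangle,\qquad F(t)=\langle S|\mathcal O|S\rangle
\end{equation}
are matrix elements in the singlet theory alone. For $\lambda_S=0$ one has $F=1$. Halo particles are slow, so annihilation probes $F(4m_S^2)$ and nuclear recoils probe $F(0)$, where $m_S$ is the physical mass. The renormalization of $\mathcal O$ cancels in their ratio.

An interacting quartic theory in four dimensions requires a cutoff \cite{ADC}. We define it non-perturbatively in the usual way \cite{LW}, on a Euclidean hypercubic lattice. In lattice units, the weight of a configuration is
\begin{equation}
\exp\Big[\sum_{\langle xy\rangle}S_xS_y-\sum_xU(S_x)\Big],\qquad U(S)=V(S)+4S^2,
\label{eq:weight}
\end{equation}
where the first sum runs over nearest neighbours. The lattice spacing, the bare mass $m_0^2$ and the bare coupling $\lambda_S\ge0$ are arbitrary. Apart from integrability of the weight, we will use only that
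\begin{equation}
U\ \text{is even, and}\ U''(S)\ \text{is non-decreasing for}\ S\ge0 .
\label{eq:class}
\end{equation}
This is the class of potentials of \cite{EMN}. It allows any additional terms $S^6,S^8,\dots$ with positive coefficients.

We make two physical assumptions.
\begin{itemize}
\item[(i)] The $Z_2$ symmetry is unbroken, and the lightest odd state is an isolated particle of mass $m_S>0$ created by the field $S$.
\item[(ii)] The reduction formula holds at threshold. That is, the amputated vertex of $\mathcal O$ with two singlets tends to the amplitude for two particles at rest when their energies approach $m_S$ from below.
\end{itemize}
The first says that there is a dark matter candidate. The second is the standard regularity of an $s$-wave amplitude in three space dimensions, where the two-particle cut contributes terms that vanish like $\sqrt{4m_S^2-s}$. It also underlies the extraction of threshold amplitudes from Euclidean correlators by Maiani and Testa \cite{MT}. We do not prove it, and we use it only in the last step of the argument.

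\section{A correlation inequality}
\label{sec:ci}
In this section we compare two values of a Euclidean three-point function. We write $\langle A;B\rangle=\langle AB\rangle-\langle A\rangle\langle B\rangle$ and define
\begin{equation}
D(x)=\langle S_xS_0\rangle,\qquad G(x,y)=\langle S_xS_y;\mathcal O_0\rangle .
\end{equation}
Let $\theta$ be the reflection of Euclidean time, $\theta(x_0,\mathbf x)=(-x_0,\mathbf x)$. We will show that
\begin{align}
0\le G(x,y)&\le D(x)D(y) &&\text{for all }x,y,\label{eq:leb}\\
G(x,y)&\le G(x,\theta y) &&\text{for }x_0>0,\ y_0>0.\label{eq:refl}
\end{align}
The first line is classical. In the second, the left side describes two singlets that both lie in the future of the operator, as in pair creation. The right side describes one singlet passing through the operator, as in scattering.

We rely on two published results. The Griffiths inequalities \cite{Ginibre} state that, for non-negative pair couplings and even single-site measures, any two products of spins $A$ and $B$ obey $\langle A\rangle\ge0$ and $\langle A;B\rangle\ge0$. The FKG inequality \cite{FKG,KR} states that, if a positive density $p$ on a product of intervals satisfies $\partial_i\partial_j\ln p\ge0$ for all $i\ne j$, then any two square-integrable functions that are non-decreasing in every variable have non-negative covariance.

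Consider first an auxiliary system, with real variables $u_i$ on a finite set $I$ and $w_i$ on a subset $I'$. Let its weight be
\begin{equation}
\exp\Big[\sum_{i<j}K_{ij}u_iu_j+\sum_{i<j}L_{ij}w_iw_j-\sum_{i\in I'}W(u_i,w_i)-\sum_{i\notin I'}U(u_i)\Big],
\label{eq:aux}
\end{equation}
with symmetric couplings $K_{ij},L_{ij}\ge0$ that vanish on the diagonal, and with
\begin{equation}
W(u,w)=U\Big(\frac{u+w}{\sqrt2}\Big)+U\Big(\frac{u-w}{\sqrt2}\Big).
\end{equation}
The function $W$ is even in each argument. For $u,w\ge0$, condition \eqref{eq:class} gives
\begin{equation}
\partial_u\partial_wW=\frac12\left[U''\Big(\frac{u+w}{\sqrt2}\Big)-U''\Big(\frac{|u-w|}{\sqrt2}\Big)\right]\ge0 .
\label{eq:Wmix}
\end{equation}
We claim that, for any sites $i,j\in I$ and $k,l\in I'$,
\begin{equation}
\langle u_iu_j;\,w_kw_l\rangle\le0 .
\label{eq:lemma}
\end{equation}
This is an inequality of Lebowitz type. We give a proof because our application has sites that carry no $w$ variable. It follows the Griffiths--FKG strategy of \cite{Leb}; the FKG property of the moduli for the class \eqref{eq:class} also appears in \cite{EHL}.

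Write $u_i=a_i\sigma_i$ and $w_i=b_i\tau_i$, with $a_i,b_i\ge0$ and $\sigma_i,\tau_i=\pm1$. At fixed $a$ and $b$, the signs $\sigma$ and $\tau$ form two independent Ising ferromagnets, with couplings $K_{ij}a_ia_j$ and $L_{ij}b_ib_j$. Let $Z_1(a)$ and $Z_2(b)$ be their partition functions, and $\langle\cdot\rangle_a$ and $\langle\cdot\rangle_b$ their averages. The moduli have the density
\begin{equation}
p(a,b)\propto Z_1(a)Z_2(b)\exp\Big[-\sum_{i\in I'}W(a_i,b_i)-\sum_{i\notin I'}U(a_i)\Big].
\end{equation}
For $i\ne j$, the Griffiths inequalities give
\begin{equation}
\frac{\partial^2\ln p}{\partial a_i\partial a_j}=K_{ij}\langle\sigma_i\sigma_j\rangle_a+\sum_{k,l}K_{ik}K_{jl}a_ka_l\langle\sigma_i\sigma_k;\sigma_j\sigma_l\rangle_a\ge0,
\end{equation}
and the same holds for two different $b$ variables. The mixed derivative $\partial^2\ln p/\partial a_i\partial b_j$ vanishes for $i\ne j$, and it is non-positive for $i=j$ by \eqref{eq:Wmix}. Hence $p$ satisfies the FKG condition in the variables $(a,-b)$.

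The conditional averages of $u_iu_j$ and of $w_kw_l$ are
\begin{equation}
A(a)=a_ia_j\langle\sigma_i\sigma_j\rangle_a,\qquad B(b)=b_kb_l\langle\tau_k\tau_l\rangle_b .
\end{equation}
By the Griffiths inequalities, $A$ is non-decreasing in $a$ and $B$ is non-decreasing in $b$. Thus $A$ and $-B$ are both non-decreasing in $(a,-b)$, and the FKG inequality gives $\langle A;B\rangle\le0$. Since $\sigma$ and $\tau$ are conditionally independent, $\langle u_iu_j;w_kw_l\rangle=\langle A;B\rangle$. This proves \eqref{eq:lemma}.

We now apply it twice, in a finite box that is symmetric under $\theta$ and has free boundary conditions. For the first application, take two independent copies $S$ and $S'$ of the theory and set $u=(S+S')/\sqrt2$ and $w=(S-S')/\sqrt2$. The joint weight has the form \eqref{eq:aux} with $I'=I$. Expanding the products,
\begin{equation}
\langle u_0^2;\,w_xw_y\rangle=G(x,y)-D(x)D(y),
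\end{equation}
which gives the upper bound in \eqref{eq:leb}. The lower bound is the second Griffiths inequality.

For the second application, take a single copy and fold it along the plane $x_0=0$:
\begin{equation}
u_x=\frac{S_x+S_{\theta x}}{\sqrt2},\quad w_x=\frac{S_x-S_{\theta x}}{\sqrt2}\quad(x_0>0),\qquad u_z=S_z\quad(z_0=0).
\end{equation}
The terms of \eqref{eq:weight} transform as follows. A bond above the plane and its mirror image give $u_xu_y+w_xw_y$. A bond from $x$ to a site $z$ on the plane and its mirror image give $\sqrt2\,u_xu_z$. A bond within the plane gives $u_zu_{z'}$. No bond joins the two open half-spaces. The potentials at $x$ and $\theta x$ add up to $W(u_x,w_x)$. The weight is therefore again of the form \eqref{eq:aux}, with $I'$ the upper half of the box.

The operator lies on the plane, so $\mathcal O_0=u_0^2/2$. Reflection symmetry gives $G(\theta x,\theta y)=G(x,y)$, and hence
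\begin{equation}
G(x,y)-G(x,\theta y)=\tfrac12\big\langle(S_x-S_{\theta x})(S_y-S_{\theta y});\mathcal O_0\big\rangle=\tfrac12\langle w_xw_y;\,u_0^2\rangle\le0 .
\end{equation}
This is \eqref{eq:refl}. By the Griffiths inequalities the moments of $S$ increase with the box, and they converge to those of the symmetric vacuum. Both \eqref{eq:leb} and \eqref{eq:refl} thus hold in infinite volume.

\section{The form factor}
\label{sec:ff}
We next turn \eqref{eq:refl} into a statement about amplitudes. At zero spatial momentum and real energies, the propagator and the three-point function are
\begin{equation}
\tilde D(\omega)=\sum_xe^{\omega x_0}D(x),\qquad \tilde G(\omega_1,\omega_2)=\sum_{x,y}e^{\omega_1x_0+\omega_2y_0}G(x,y).
\end{equation}
By assumption (i), the first sum converges for $|\omega|<m_S$, and $\tilde D\simeq Z/(m_S^2-\omega^2)$ near the pole, with $Z>0$. By \eqref{eq:leb}, the second sum converges absolutely for $|\omega_1|,|\omega_2|<m_S$. In that range the amputated vertex
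\begin{equation}
\Gamma(\omega_1,\omega_2)=\frac{\tilde G(\omega_1,\omega_2)}{\tilde D(\omega_1)\tilde D(\omega_2)}
\end{equation}
lies between $0$ and $1$. The invariant carried by the operator is $(\omega_1+\omega_2)^2$.

Let $\Delta(x,y)=G(x,\theta y)-G(x,y)$. It is odd under the reflection of either argument, and by \eqref{eq:refl} it is non-negative when $x_0,y_0>0$. For $0\le\omega<m_S$ we then have
\begin{align}
\tilde G(\omega,-\omega)-\tilde G(\omega,\omega)&=2\sum_x\sum_{y_0>0}e^{\omega x_0}\sinh(\omega y_0)\,\Delta(x,y)\nonumber\\
&=4\sum_{x_0>0}\sum_{y_0>0}\sinh(\omega x_0)\sinh(\omega y_0)\,\Delta(x,y)\ \ge\ 0,
\label{eq:sinh}
\end{align}
where the sums include all spatial positions. Since $\tilde D$ is even and positive,
\begin{equation}
0\le\Gamma(\omega,\omega)\le\Gamma(\omega,-\omega)\le1\qquad(0\le\omega<m_S).
\label{eq:off}
\end{equation}
This inequality is exact at any lattice spacing and does not use assumption (ii).

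Now let $\omega\to m_S$. The double pole of $\tilde G(\omega,-\omega)$ comes from one singlet at rest before and after the operator, so $Z\,\Gamma(\omega,-\omega)\to F(0)$. By assumption (ii), $Z\,\Gamma(\omega,\omega)\to F(4m_S^2)$. We arrive at our main result,
\begin{equation}
\boxed{\,0\le F(4m_S^2)\le F(0)\qquad\text{for every }\lambda_S\ge0.\,}
\label{eq:main}
\end{equation}
Equality of the two form factors holds at $\lambda_S=0$, so the bound is optimal. The last inequality in \eqref{eq:off} gives $F(0)=\partial m_S^2/\partial m_0^2\le Z$, which is the bound of \cite{GJ}. The Lebowitz inequality alone would bound both form factors by $Z$ and would say nothing about their ratio.

When lattice violations of Lorentz invariance are negligible, the same argument shows that $F$ is non-increasing on the whole interval $[0,4m_S^2]$. Insert in \eqref{eq:sinh} the weights $e^{\kappa_1x_1+\kappa_2y_1}$, which are positive and invariant under $\theta$, and allow two different energies. The mass shell is reached at
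\[
(\omega_1,\kappa_1)=m_S(\cos\alpha,\sin\alpha),\qquad(\omega_2,\kappa_2)=m_S(\cos\beta,\sin\beta),
\]
with $|\alpha|,|\beta|\le\pi/2$. One obtains $F(s)\le F(t)$ for $s=4m_S^2\cos^2\frac{\alpha-\beta}{2}$ and $t=4m_S^2\sin^2\frac{\alpha+\beta}{2}$. These values cover all pairs $0\le t\le s\le4m_S^2$.

As a check, the one-loop form factor is
\begin{equation}
\frac{F(s)}{F(0)}=1+\frac{3\lambda_S}{16\pi^2}\int_0^1dz\,\ln\Big[1-z(1-z)\frac{s}{m_S^2}\Big]+O(\lambda_S^2),
\label{eq:loop}
\end{equation}
with $\lambda_S$ now the renormalized coupling. It decreases with $s$, and the integral equals $-2$ at threshold. Hence $F(4m_S^2)^2/F(0)^2\simeq1-3\lambda_S/4\pi^2$. In terms of $\lambda_\phi=6\lambda_S$ this is $1-0.0127\lambda_\phi$, consistent with the term $-0.012\lambda_\phi$ quoted in \cite{EH}. Lattice studies of the renormalized coupling \cite{LW} suggest that the suppression stays moderate, but \eqref{eq:main} does not rely on them.

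The proof never used that there is only one field. Consider any number of real singlets $S_a$, odd under the same $Z_2$, with
\begin{equation}
V=\sum_aV_a(S_a)-\sum_{a<b}\mu_{ab}S_aS_b,\qquad \mathcal O=\frac12\sum_{a,b}c_{ab}S_aS_b .
\label{eq:multi}
\end{equation}
Suppose that each $V_a$ satisfies \eqref{eq:class}, that $\mu_{ab}\ge0$ and $c_{ab}\ge0$, and that the lightest odd state is non-degenerate. The flavour index becomes part of the site label, and the $\mu_{ab}$ are additional ferromagnetic bonds that do not cross the plane. Each term of $\mathcal O$ is a product of two $u$ variables, so \eqref{eq:lemma} again gives \eqref{eq:refl}. For an external field $S_1$ that creates the lightest state, the upper bound in \eqref{eq:leb} becomes $\sum_{a,b}c_{ab}\langle S_{1,x}S_{a,0}\rangle\langle S_{1,y}S_{b,0}\rangle$, which still ensures convergence. Equation \eqref{eq:main} therefore holds for the dark matter particle of every model \eqref{eq:multi}.

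Some conditions of this kind are necessary. An attractive effective quartic reverses the sign in \eqref{eq:loop}. A $Z_2$-even mediator of mass $M>2m_S$ gives $F\propto1/(M^2-s)$, which grows towards threshold. With $c_{ab}$ of both signs one can tune $F(0)$ to zero, and the derivative coupling of pseudo-Goldstone dark matter gives $F\propto s$ \cite{GLT}.

\section{Direct detection}
\label{sec:dd}
From \eqref{eq:Msc}, the spin-independent cross section on a nucleon is the tree-level one \cite{BPV,Cline} with $\lambda$ replaced by $\lambda F(0)$:
\begin{equation}
\sigma_{SI}=\lambda^2F(0)^2\,\frac{f_N^2m_N^4}{\pi m_h^4(m_S+m_N)^2}.
\end{equation}
Similarly, \eqref{eq:Mann} gives the annihilation cross section at rest,
\begin{equation}
\sigma v=\lambda^2F(4m_S^2)^2\,\Sigma(m_S),
\end{equation}
where $\Sigma$ depends only on Standard Model quantities and on $m_S$. With $s=4m_S^2$, its usual expression is
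\begin{equation}
\Sigma=\frac{4v_{EW}^2\,\Gamma_h(\sqrt s)}{m_S\left[(s-m_h^2)^2+m_h^2\Gamma_h^2\right]}+\frac{\beta_h}{16\pi m_S^2}\left(\frac{s+2m_h^2}{s-m_h^2}\right)^2 .
\label{eq:Sigma}
\end{equation}
Here $\Gamma_h(\sqrt s)$ is the width of a Standard Model Higgs of mass $\sqrt s$, and $\beta_i=(1-m_i^2/m_S^2)^{1/2}$. The second term is the $hh$ channel, present for $m_S>m_h$.

Combining these expressions with \eqref{eq:main}, we find
\begin{equation}
\sigma v\le K(m_S)\,\sigma_{SI},\qquad K=\frac{\pi m_h^4(m_S+m_N)^2}{f_N^2m_N^4}\,\Sigma(m_S).
\label{eq:K}
\end{equation}
The function $K$ is the familiar tree-level ratio. What \eqref{eq:main} adds is that it bounds the ratio in the fully self-interacting theory. In particular, the self-coupling cannot create a blind spot for direct detection without also switching off the annihilation.

Let $\xi\le1$ be the fraction of the dark matter made of singlets, taken to be the same in all halos. Direct detection then requires $\xi\sigma_{SI}\le\sigma_{\max}$. The LZ limit \cite{LZ} has a minimum of $2.2\times10^{-48}\,\mathrm{cm^2}$ at $40$ GeV and grows as about $3\times10^{-47}\,\mathrm{cm^2}\,(m_S/\mathrm{TeV})$ at large mass. For $m_S\ge50$ GeV we use the rounded and somewhat weaker limit
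\begin{equation}
\sigma_{\max}=5\times10^{-48}\,\mathrm{cm^2}\times\max\left(1,\frac{m_S}{100\ \mathrm{GeV}}\right).
\label{eq:LZ}
\end{equation}
All the bounds on cross sections and fluxes below are proportional to $\sigma_{\max}$ and can be rescaled as the data improve.

Terms of higher order in the portal coupling are not covered by \eqref{eq:main}. For a heavy singlet, the one-loop result of \cite{EH} changes $\sigma v/\sigma_{SI}$ by a relative amount $+0.07\lambda$, so the restriction to leading order cannot simply be dropped. The same paper gives the LZ constraint as $2\lambda\lesssim10\,(m_S/30\ \mathrm{TeV})^{3/2}$ for $\xi=1$. The correction is then about $0.2\%$ at $1$ TeV and $7\%$ at $10$ TeV. These figures are perturbative estimates, and we do not apply our bound to the window above $20$ TeV.

\section{The gamma ray flux}
\label{sec:gf}
The flux from a region of the sky with $J=\int d\Omega\int\rho^2\,dl$, where $\rho$ is the total dark matter density, is
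\begin{equation}
\frac{d\Phi}{dE}=\frac{\xi^2\sigma v}{8\pi m_S^2}\,\frac{dN_\gamma}{dE}\,J .
\end{equation}
The form factor multiplies all the amplitudes \eqref{eq:Mann} by the same number. The spectrum per annihilation, $dN_\gamma/dE$, is therefore independent of $\lambda_S$. Equation \eqref{eq:K} gives $\xi^2\sigma v\le\xi K\sigma_{\max}\le K\sigma_{\max}$, and so
\begin{equation}
\frac{d\Phi}{dE}\le\frac{K(m_S)\,\sigma_{\max}}{8\pi m_S^2}\,\frac{dN_\gamma}{dE}\,J .
\label{eq:flux}
\end{equation}
This holds at every energy, for the continuum as well as for the $\gamma\gamma$ and $\gamma Z$ lines. The relic density has not been used, so the bound applies to thermal and non-thermal production alike and is unaffected by kinetic decoupling. It is attained for $\lambda_S=0$ and $\xi=1$ when the direct detection limit is saturated.

\begin{table}[t]
\begin{center}
\begin{tabular}{rcccc}
$m_S$ & $\Sigma$ & $K$ & $(\xi^2\sigma v)_{\max}$ & $\Phi_{\max}/N_\gamma$\\
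(GeV) & (GeV$^{-2}$) & & (cm$^3$ s$^{-1}$) & (cm$^{-2}$ s$^{-1}$)\\
\hline
50 & $3.8\times10^{-7}$ & $1.1\times10^{7}$ & $1.6\times10^{-30}$ & $7\times10^{-14}$\\
70 & $1.8\times10^{-6}$ & $1.0\times10^{8}$ & $1.5\times10^{-29}$ & $3.5\times10^{-13}$\\
100 & $5.8\times10^{-6}$ & $6.5\times10^{8}$ & $1.0\times10^{-28}$ & $1.1\times10^{-12}$\\
150 & $3.7\times10^{-6}$ & $9.4\times10^{8}$ & $2.1\times10^{-28}$ & $1.1\times10^{-12}$\\
200 & $2.3\times10^{-6}$ & $1.0\times10^{9}$ & $3.0\times10^{-28}$ & $9\times10^{-13}$\\
300 & $1.0\times10^{-6}$ & $1.0\times10^{9}$ & $4.6\times10^{-28}$ & $6\times10^{-13}$\\
1000 & $8.1\times10^{-8}$ & $9.0\times10^{8}$ & $1.3\times10^{-27}$ & $1.5\times10^{-13}$\\
\hline
\end{tabular}
\caption{Upper bounds valid for any self-coupling. In the last column, $N_\gamma$ is the number of photons per annihilation above the chosen energy threshold. The flux refers to $10^{-3}$ sr around the Galactic Center with the NFW profile of \cite{Yaguna}, for which $J=2.9\times10^{21}\,\mathrm{GeV^2\,cm^{-5}}$.\label{tab}}
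\end{center}
\end{table}

Table \ref{tab} lists the resulting bounds, obtained by direct substitution with $m_h=125.1$ GeV, $m_N=0.939$ GeV and $f_N=0.30$. For the first two rows we take $\Gamma_h(100\ \mathrm{GeV})=2.5$ MeV and $\Gamma_h(140\ \mathrm{GeV})=8.1$ MeV from \cite{YR}. For the others we use the tree-level widths into $WW$, $ZZ$ and $t\bar t$, when open. The first term of \eqref{eq:Sigma} is then
\begin{equation}
\frac{1}{2\pi(s-m_h^2)^2}\Big[\sum_{V=W,Z}\delta_V\,s\,\beta_V\big(1-4r_V+12r_V^2\big)+6m_t^2\beta_t^3\Big],
\end{equation}
with $r_V=m_V^2/s$, $\delta_W=1$ and $\delta_Z=1/2$.

Two regimes lie outside the table. Near the Higgs pole, with $\delta=m_h-2m_S$ and $\Gamma_h=4.1$ MeV, equation \eqref{eq:Sigma} reduces to $\Sigma\simeq2v_{EW}^2\Gamma_h/[m_h^3(\delta^2+\Gamma_h^2/4)]$, and
\begin{equation}
\xi^2\sigma v\lesssim1.7\times10^{-27}\,\mathrm{cm^3\,s^{-1}}\times\frac{\mathrm{GeV}^2}{\delta^2+\Gamma_h^2/4}.
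\label{eq:pole}
\end{equation}
At large mass, $\Sigma\to1/4\pi m_S^2$ and $K\to m_h^4/4f_N^2m_N^4=8.8\times10^8$, so that
\begin{equation}
\xi^2\sigma v\lesssim1.3\times10^{-27}\,\mathrm{cm^3\,s^{-1}}\times\frac{m_S}{\mathrm{TeV}}.
\label{eq:heavy}
\end{equation}

For masses between $50$ and $300$ GeV that differ from $m_h/2$ by more than $1$ GeV, the bound stays below $5\times10^{-28}\,\mathrm{cm^3\,s^{-1}}$. This is sixty times smaller than the typical cross section found in \cite{Yaguna}, and well below the reach of the dwarf galaxy searches \cite{dwarfs}. By \eqref{eq:pole} and \eqref{eq:heavy}, a signal with $\xi^2\sigma v\ge10^{-26}\,\mathrm{cm^3\,s^{-1}}$ from a singlet heavier than $50$ GeV requires
\begin{equation}
|m_S-m_h/2|\lesssim0.2\ \mathrm{GeV}\qquad\text{or}\qquad m_S\gtrsim7\ \mathrm{TeV}.
\end{equation}
Neither a large self-coupling nor the additional singlets of \eqref{eq:multi} can widen these regions.

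The inequality can also be read in the other direction. An observed gamma ray signal would guarantee a direct detection cross section $\xi\sigma_{SI}\ge\xi^2\sigma v/K$. For the resonant interpretation of the Galactic Center excess \cite{DiMauro}, this means that the scattering rate inferred at tree level from the gamma ray flux is a true lower bound.

\section{Conclusion}
We have bounded the gamma ray signal of singlet scalar dark matter without assuming that the singlet is weakly self-coupled. We first proved a reflection inequality for the three-point function of the portal operator, valid at any bare coupling and lattice spacing. The reduction formula then gave $0\le F(4m_S^2)\le F(0)$, for the minimal model and for a class of models with several singlets. Finally, we combined this result with the LZ limit to obtain an optimal upper bound on the flux that is independent of the cosmological history. From $50$ GeV to several TeV, a signal of thermal strength is possible only at the Higgs pole. The bound holds at leading order in the portal coupling and for annihilation at rest. It does not constrain the form factor above threshold, so the thermal relic contour at strong self-coupling remains to be determined.

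\end{document}
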